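\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pthmA}{Preliminary Version of Theorem A}
\newtheorem*{pthmB}{Preliminary Version of Theorem B}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmkn}{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WH}{W\!H}
\newcommand{\NH}{N\!H}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equivariant Fixed Point Invariants by Counting Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ponto's theorems comparing the equivariant Lefschetz number and Reidemeister trace with classical invariants of isotropy subspaces and with Hattori--Stallings traces. Each invariant is a sum of contributions from cells, and the comparisons come from sorting the cells into orbits. The argument treats free and nonfree actions together and applies to every compact $G$-ENR.
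\end{abstract}

\maketitle

\section*{Introduction}

A self-map that commutes with a finite group action has fixed point invariants of two kinds. Some are classes in equivariant stable homotopy \cite{DP,KW,LMS}. Others are computed from the chains of the subspaces fixed by the subgroups \cite{LL,LR,Weber}. Ponto \cite{P} determined how the two kinds are related. We show that her theorems follow from the classical trace formula of Reidemeister and Wecken by counting cells.

Let $G$ be a finite group and $X$ a compact $G$-ENR, for instance a closed smooth $G$-manifold or a finite $G$-CW complex. A $G$-map $f\colon X\to X$ has an {\bf equivariant Lefschetz number} $L_G(f)\in\{S^0,S^0\}_G$ and an {\bf equivariant Reidemeister trace} $R_G(f)\in\{S^0,(\Lambda^fX)_+\}_G$. The braces denote equivariant stable maps, and
\[\Lambda^fX=\{\gamma\colon[0,1]\to X\mid\gamma(1)=f(\gamma(0))\}\]
is the space of {\bf twisted loops}. We write $\chi_G(X)$ for $L_G(\mathrm{id}_X)$ and drop the subscript when the action is ignored.

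For a subgroup $H$, let $X_H\subset X^H$ consist of the points with isotropy group exactly $H$, and put $X^{>H}=X^H\setminus X_H$. Then $f$ restricts to a self-map $f_H$ of the pair $(X^H,X^{>H})$. Because $\WH=\NH/H$ acts freely on $X_H$, the relative chain map has a Hattori--Stallings trace $\tr_{/\WH}(f_H)$. Passing to universal covers gives a finer trace $\tr_{/\Pi}(\tilde f_H)$, which also involves the fundamental groups of $X^H$. In the next two statements $H$ runs over representatives of the conjugacy classes of subgroups.

\begin{pthmA}
\[L_G(f)=\sum_H\frac{L(f_H)}{|\WH|}\,\chi_G(G/H).\]
\end{pthmA}

\begin{pthmB}
Let $\mu_1$ and $\xi_1$ select the part of a trace lying over $1\in\WH$, and let $t^G_H$ be the transfer for $G/H$. Then
\[L_G(f)=\sum_H\mu_1\bigl(\tr_{/\WH}(f_H)\bigr)\,\chi_G(G/H),\qquad
R_G(f)=\sum_H t^G_H\bigl(\xi_1\tr_{/\Pi}(\tilde f_H)\bigr).\]
\end{pthmB}

The full statements, which treat each orbit type and each element of $\WH$ separately, are at the start of Part 1.

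The proof in \cite{P} factors bicategorical traces of parametrized spectra. It applies the multiplicativity theorem of \cite{PSmult} to the orbit map of a free action, reaches the Hattori--Stallings traces through classifying spaces, and handles general actions by lifting relative traces into the open strata. We need none of these steps. Each cell of a complex contributes a term to the classical Reidemeister trace, and Theorem~\ref{cells} says that $R_G(f)$ is the sum of the transfers of these terms, one for each orbit of cells. This holds because on the fixed set of any subgroup it becomes the classical formula. Theorem A is the part of the sum with orbit type $G/H$, and Theorem B is an orbit--stabilizer count. Apart from the classical formula, the only substantial input is tom Dieck's computation of the zeroth equivariant stable homotopy group.

The ideas have clear precedents. Checking a cellular formula on all fixed sets is the usual way to compute equivariant Euler characteristics and Lefschetz numbers \cite{tD,LL,LR}. Weber \cite{Weber} carried this method over to chain-level invariants involving fundamental groups. Malkiewich and Ponto \cite{MP} showed that $R_G$ commutes with passage to fixed points, and our Lemma~\ref{fixed} is their geometric argument. K\"u\c{c}\"uk \cite{K1,K2} used the tom Dieck splitting to relate the Klein--Williams invariant of a manifold to the traces $R(f^H)$, and compared it with Weber's invariant. The count in Theorem B is of the type behind the averaging formulas for finite covers \cite{Scholz,LS}. Our contribution is to apply these ideas to one cell at a time, so that all the formulas of \cite{P} come from the same terms.

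Two preliminary sections fix the definitions and state the classical results. Part 1 proves the theorems for cellular maps, and Part 2 removes that assumption.

\begin{rmkn}
Groups act on the left, and paths are concatenated from left to right. For nonfree actions \cite{P} assumes that $X$ is a manifold or a finite complex. The proof below needs no such restriction.
\end{rmkn}

\section{Transfers and marks in equivariant stable homotopy}

For a $G$-space $Z$, an element of $\{S^0,Z_+\}_G$ is represented by a $G$-map $S^V\to S^V\wedge Z_+$, where $V$ is a representation. If $G$ is trivial, this group is $H_0(Z)=\Z[\pi_0Z]$. Restricting representatives to the fixed points of a subgroup $K$ therefore defines a homomorphism
\[\phi^K\colon\{S^0,Z_+\}_G\to H_0(Z^K),\]
the {\bf mark} at $K$. The mark at the trivial subgroup forgets the action.

Embed a finite $G$-set $F$ in $V$ and collapse the complement of small balls about its points. The result is the {\bf transfer} $\tr^\triangle_G(F)\in\{S^0,F_+\}_G$, whose image in $\{S^0,S^0\}_G$ is $\chi_G(F)$. On $V^K$ this map is the collapse for $F^K$, so its mark at $K$ is the sum of the points of $F^K$.

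For $z\in Z^H$, compose $\tr^\triangle_G(G/H)$ with the map $gH\mapsto gz$. The resulting class depends only on the $\WH$-orbit of the component of $z$. Extending linearly gives $t^G_H\colon H_0(Z^H)\to\{S^0,Z_+\}_G$, and
\begin{equation}\label{marktransfer}
\phi^Kt^G_H(a)=\sum_{gH\in(G/H)^K}g\cdot a,
\end{equation}
where $g\cdot a$ is the image of $a$ under $g\colon Z^H\to Z^K$.

\begin{thm}[{\cite[II.7]{tD}, \cite[V]{LMS}}]\label{splitting}
The maps $t^G_H$, one for each conjugacy class of subgroups, induce an isomorphism
\[\bigoplus_H\Z[\pi_0(Z^H)/\WH]\cong\{S^0,Z_+\}_G.\]
\end{thm}

We use only the following standard consequence.

\begin{lem}\label{marks}
An element of $\{S^0,Z_+\}_G$ is determined by its marks.
\end{lem}

\begin{proof}
Let $c=\sum_Ht^G_H(a_H)$ be nonzero, and choose $K$ of largest order with $t^G_K(a_K)\neq0$. Every other nonzero term has $(G/H)^K=\emptyset$, so $\phi^Kc=\sum_{w\in W\!K}w\cdot a_K$ by \eqref{marktransfer}. Summing over $W\!K$ takes distinct orbits of components to nonzero elements with disjoint supports. Hence $\phi^Kc\neq0$.
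\end{proof}

\section{Reidemeister traces and Hattori--Stallings traces}

Embed $X$ in a representation $V$, with an invariant open neighborhood $U$ and a $G$-retraction $p\colon U\to X$. Choose $\epsilon>0$ so that $U$ contains the closed $\epsilon$-neighborhood of $X$. If $v\in U$ and $|v-fp(v)|\leq\epsilon$, then $\lambda_v(t)=p\bigl((1-t)v+tfp(v)\bigr)$ is a twisted loop. Identify the target sphere below with the $\epsilon$-disk modulo its boundary. The class $R_G(f)$ is represented by
\begin{equation}\label{formula}
S^V\to S^V\wedge(\Lambda^fX)_+,\qquad v\mapsto\bigl(v-fp(v)\bigr)\wedge\lambda_v,
\end{equation}
with all other $v$ sent to the base point. This description goes back to Dold and to Crabb and James; see \cite[\S2]{MP}.

Suppose $G$ is trivial. The coefficient of a component $c$ of $\Lambda^fX$ is the degree of $v-fp(v)$ on the set where $\lambda_v\in c$. By definition this is the index \cite{Dold} of the set of fixed points whose constant paths lie in $c$. So $R(f)$ is the classical Reidemeister trace.

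\begin{lem}\label{fixed}
For every subgroup $K$ we have $\phi^KR_G(f)=R(f^K)$.
\end{lem}

\begin{proof}
We have $(\Lambda^fX)^K=\Lambda^f(X^K)$, and the restriction of \eqref{formula} to $V^K$ is the same formula for $X^K\subset U^K\subset V^K$.
\end{proof}

By Lemma~\ref{marks}, $R_G(f)$ is therefore independent of the choices. If $A\subset X$ is a compact $G$-ENR with $f(A)\subset A$, the {\bf relative trace} is
\begin{equation}\label{relative}
R_G(f;X,A)=R_G(f)-i_*R_G(f|_A),
\end{equation}
where $i\colon\Lambda^fA\to\Lambda^fX$ is the inclusion. The trace of a map of pairs always means this difference. Lefschetz numbers, absolute or relative, are obtained by mapping the twisted loop space to a point.

Now let $k$ be a cellular self-map of a finite CW complex $Y$. For $y\in Y$, let $\widetilde Y_y$ be the space of homotopy classes of paths ending at $y$. It is the universal cover of the component of $y$, and composition with $k$ defines $\tilde k\colon\widetilde Y_y\to\widetilde Y_{k(y)}$. Orient each open cell $e$ and choose a point $x_e\in e$. A class $\alpha$ of paths from $x_e$ to $y$ lies in a unique lift $e_\alpha$ of $e$, and these lifts form a basis of the cellular chains of $\widetilde Y_y$. Let $\tilde e\subset\widetilde Y_{x_e}$ be the lift containing the constant path, and write
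\[\tilde k(\tilde e)=\sum_{d,\alpha}n_k(e,d,\alpha)\,d_\alpha .\]
Here $d$ is a cell and $\alpha$ runs from $x_d$ to $k(x_e)$. When $d=e$, the path $\alpha$ is a twisted loop. The {\bf contribution} of $e$ is
\[\rho(k,e)=(-1)^{\dim e}\sum_\alpha n_k(e,e,\alpha)\,[\alpha]\in H_0(\Lambda^kY).\]
It does not depend on the orientation. Moving $x_e$ along a path $\delta$ in $e$ replaces $\alpha$ by $\delta^{-1}\alpha\,k(\delta)$, which lies in the same component, so it does not depend on $x_e$ either. If $j\colon Y'\to Y$ is an isomorphism onto a subcomplex and $jk'=kj$, then
\begin{equation}\label{natural}
j_*\rho(k',e)=\rho(k,je),
\end{equation}
because the lift of $j$ takes $d_\alpha$ to $(jd)_{j\alpha}$ and commutes with the lifted maps.

\begin{thm}[Reidemeister, Wecken; see \cite{Hus,Geo}]\label{classical}
For a cellular self-map $k$ of a finite CW complex, $R(k)=\sum_e\rho(k,e)$, the sum being over all cells.
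\end{thm}

The right side is the usual alternating sum of traces on the chains of the universal cover, written without a base point. Components not mapped into themselves contribute to neither side.

Finally, let a finite group $W$ act on a pair $(Y,B)$, freely on $Y\setminus B$, and let $k$ be an equivariant self-map of the pair. Let $\Pi$ be the semidirect product of the fundamental groupoid of $Y$ with $W$. A morphism $y\to z$ is a pair $(\alpha,w)$, with $\alpha$ a class of paths from $wy$ to $z$. It acts on covers by $\delta\mapsto(w\delta)\alpha$, so the complexes $C_*(\widetilde Y_y,\widetilde B_y)$ form a complex of $\Pi$-modules. Here $\widetilde B_y$ is the preimage of $B$.

Let $\sh{\Pi_k}$ be the set of morphisms $m\colon y\to k(y)$ modulo the relation $m\sim k(s)\circ m\circ s^{-1}$. To $m=(\alpha,w)$ associate the twisted loop $\gamma=w^{-1}\alpha$ of the map $w^{-1}k$. Taking $s$ to be a path moves $\gamma$ through its component. Taking $s$ to be $u\in W$ with a constant path replaces $(w,\gamma)$ by $(uwu^{-1},u\gamma)$. Thus
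\begin{equation}\label{shadow}
\sh{\Pi_k}=\Bigl(\coprod_{w\in W}\pi_0\Lambda^{w^{-1}k}Y\Bigr)\Big/W.
\end{equation}
We write $\zeta_w\colon H_0(\Lambda^{w^{-1}k}Y)\to\Z\sh{\Pi_k}$ for the map induced by the $w$th summand. Let $\Theta$ send that summand to the class of $w$ in the set $\sh W$ of conjugacy classes.

For a cellular map of a finite $W$-CW pair, the complex of $\Pi$-modules is finite and free. The {\bf Hattori--Stallings trace} \cite{Sta}
\[\tr_{/\Pi}(\tilde k)\in\Z\sh{\Pi_k}\]
is the alternating sum of the classes of the diagonal entries of $\tilde k$. For ENR pairs one uses singular chains, which form a homotopy retract of a finite free complex (see \S\ref{sec:retracts}). If $j$ and $r$ are the inclusion and retraction, the trace is defined to be that of $j\tilde kr$. It is independent of this choice and invariant under chain homotopy, by cyclic invariance of traces. The $\Z W$-complex $C_*(Y,B)$ is obtained by forgetting paths, so its trace is
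\begin{equation}\label{forget}
\tr_{/W}(k)=\Theta_*\tr_{/\Pi}(\tilde k)\in\Z\sh W.
\end{equation}

\begin{rmk}
In \cite{P} the invariants are introduced as categorical traces. They agree with the ones above by three general facts, none of which involves isotropy strata.
\begin{itemize}
\item For a self-map of a compact $G$-ENR, the trace in parametrized $G$-spectra is represented by \eqref{formula} \cite[\S7.7, \S9.5]{Mal}, \cite[\S2]{MP}. Its image in $\{S^0,S^0\}_G$ is the trace of \cite{DP}.
\item For a map of pairs, the trace on the fiberwise mapping cone is the difference \eqref{relative}, and the trace on $X/A$ is the difference of the Lefschetz numbers \cite{PSlin}.
\item The chain functor preserves dual pairs and traces, so the stable traces of free spaces are the Hattori--Stallings traces of their chains \cite{thesis,PSsh}. Rational coefficients give the same information, since the target groups are free abelian.
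\end{itemize}
These facts serve only to match the definitions. The proofs below do not use them.
\end{rmk}

\part{Cellular maps}

Fix a subgroup $H$ and put $W=\WH$. Let $X^{(H)}=GX^H$ and $X^{>(H)}=GX^{>H}$, and let $f_{(H)}$ be the self-map of this pair given by $f$. These spaces, like $X^H$ and $X^{>H}$, are compact equivariant ENRs \cite[II]{Ulrich}.

In the sums below, $\gamma$ runs over a set of twisted loops in $X^H$, one from each $W$-orbit of components of $\Lambda^fX^H$. Let $i_\gamma\colon G/H\to\Lambda^fX^{(H)}$ and $i'_\gamma\colon W\to\Lambda^fX^H$ be the maps $g\mapsto g\gamma$.

\begin{thmA}
We have $|W|\,L_G(f_{(H)})=\chi_G(G/H)\,L(f_H)$, and there are integers $a_\gamma$, almost all zero, such that
\begin{align*}
R_G(f_{(H)})&=\sum a_\gamma\,i_\gamma\circ\tr^\triangle_G(G/H),&
R(f_{(H)})&=\sum a_\gamma\,i_\gamma\circ\tr^\triangle(G/H),\\
R_W(f_H)&=\sum a_\gamma\,i'_\gamma\circ\tr^\triangle_W(W),&
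R(f_H)&=\sum a_\gamma\,i'_\gamma\circ\tr^\triangle(W).
\end{align*}
Moreover, $R_G(f)$ is the sum of the images of the classes $R_G(f_{(H)})$, one for each conjugacy class of subgroups.
\end{thmA}

For Theorem B, take $(Y,B)=(X^H,X^{>H})$ and $k=f_H$ in the previous section. For $g\in W$, let $\mu_g\colon\Z\sh W\to\Z$ be the coefficient of the class of $g$. Let $\xi_g$ be the projection of $\Z\sh{\Pi_k}$ onto the span of the elements that $\Theta$ sends to this class.

\begin{thmB}
Let $g\in W$, with centralizer $C_W(g)$. Then
\begin{align*}
L(g^{-1}f_H)&=|C_W(g)|\;\mu_g\tr_{/W}(f_H),\\
\zeta_gR(g^{-1}f_H)&=|C_W(g)|\;\xi_g\tr_{/\Pi}(\tilde f_H).
\end{align*}
Moreover, $\xi_1\tr_{/\Pi}(\tilde f_H)=\sum a_\gamma\zeta_1[\gamma]$, with the integers $a_\gamma$ of Theorem A.
\end{thmB}

Summing over $H$ gives the preliminary versions. For a free action, path lifting identifies \eqref{shadow} with the components of the twisted loop space of $X/G$, and $\Theta^{-1}(1)$ with our set of $\gamma$. The case $H=1$ is then the free case of the theorems in \cite{P}.

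\begin{rmkn}
Our formulation differs from the printed one in \cite{P} in three details.
\begin{enumerate}
\item There the sums in Theorem A are indexed by components of the twisted loop space of $X^H/W$. For nonfree actions one term per such component is not enough (Example~\ref{circle}), and the proof in \cite{P} in fact sums over fixed orbits. Proposition~\ref{orbits} recovers that form, with $i_\gamma$ and $i'_\gamma$ inclusions of orbits as constant paths.
\item With the right action $xg=g^{-1}x$, our $g^{-1}f$ is the map $f\cdot g$ of \cite{P}. We label conjugacy classes so that the twisted loops of this map lie over $g$, as the formula with $\zeta_g$ requires. With the opposite labeling, the subscripts of $\mu$, $\xi$ and $\zeta$ must be inverted.
\item The group written $\pi_1(X^H)\rtimes\WH$ there is an automorphism group in $\Pi$. Choosing one object in each isomorphism class turns $\tr_{/\Pi}$ into the usual traces over these groups. Using $\Pi$ avoids assuming that $X^H$ is connected or that the group extension splits.
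\end{enumerate}
\end{rmkn}

For the rest of this part, $X$ is a finite $G$-CW complex and $f$ is cellular. The stabilizer $G_e$ of a cell $e$ fixes it pointwise, so $X^K$ is the subcomplex of cells with $K\subset G_e$. Let $E$ be a set of representatives for the $W$-orbits of cells in $X_H$.

\section{Homotopical invariants}

\begin{thm}\label{cells}
If $A$ is a $G$-subcomplex with $f(A)\subset A$, then
\[R_G(f;X,A)=\sum_e t^G_{G_e}\,\rho(f^{G_e},e),\]
where $e$ runs over representatives for the $G$-orbits of cells in $X\setminus A$.
\end{thm}

\begin{proof}
First let $A$ be empty, and fix a subgroup $K$. The cells of $X^K$ in the orbit of $e$ are the cells $ge$ with $gG_e\in(G/G_e)^K$. For such $g$, the map $g\colon X^{G_e}\to X^K$ is an isomorphism onto a subcomplex and commutes with $f$. So $g\cdot\rho(f^{G_e},e)=\rho(f^K,ge)$ by \eqref{natural}. By \eqref{marktransfer}, Theorem~\ref{classical} and Lemma~\ref{fixed}, the mark at $K$ of the right side is
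\[\sum_{d\subset X^K}\rho(f^K,d)=R(f^K)=\phi^KR_G(f).\]
Lemma~\ref{marks} now gives the formula. For general $A$, subtract the formula for $f|_A$ and use \eqref{natural}.
\end{proof}

\begin{proof}[Proof of Theorem A (cellular case)]
Every $G$-orbit of cells in $X^{(H)}\setminus X^{>(H)}$ contains a cell with stabilizer $H$, and two such cells in one orbit differ by an element of $\NH$. So $E$ also represents these $G$-orbits. Put
\[a=\sum_{e\in E}\rho(f^H,e)\in H_0(\Lambda^fX^H).\]
Apply Theorem~\ref{cells} to $G$ acting on $(X^{(H)},X^{>(H)})$, and to $W$ acting on $(X^H,X^{>H})$. Since $(X^{(H)})^H=X^H$, we get
\[R_G(f_{(H)})=t^G_H(a),\qquad R_W(f_H)=t^W_1(a).\]
Let $a_\gamma$ be the sum of the coefficients of $a$ over the $W$-orbit of the component of $\gamma$. Both transfers are constant on $W$-orbits, so these are the two equivariant formulas of the theorem. Forgetting the actions gives the other two.

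Mapping the twisted loops to a point gives $L_G(f_{(H)})=n\,\chi_G(G/H)$ and $L(f_H)=n\,|W|$, where $n=\sum a_\gamma$. This proves the first assertion. The last is Theorem~\ref{cells} for $X$, with the cells grouped by orbit type.
\end{proof}

\section{Hattori--Stallings traces of isotropy subspaces}

Write $k=f^H$. For $w\in W$ and a cell $e$ of $X_H$, put
\[\tau(w,e)=\zeta_w\,\rho(w^{-1}k,e)\in\Z\sh{\Pi_k}.\]
An element $u\in W$ intertwines $w^{-1}k$ with $(uwu^{-1})^{-1}k$. So \eqref{natural} and \eqref{shadow} give
\begin{equation}\label{conj}
\tau(uwu^{-1},ue)=\tau(w,e).
\end{equation}

\begin{lem}\label{diagonal}
$\displaystyle\tr_{/\Pi}(\tilde f_H)=\sum_{e\in E}\sum_{w\in W}\tau(w,e)$.
\end{lem}

\begin{proof}
Since $W$ permutes the cells of $X_H$ freely, we may choose their orientations and points $x_e$ equivariantly. The morphism $(\alpha,w)$ then carries $\tilde e$ to $(we)_\alpha$. Hence the $\tilde e$ with $e\in E$ form a basis of the relative chains over $\Pi$, and the diagonal entry of $\tilde k$ at $\tilde e$ is
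\[\sum_{w,\alpha}n_k(e,we,\alpha)\,(\alpha,w).\]
Applying $w^{-1}$ to $\tilde k(\tilde e)$ shows that $n_k(e,we,\alpha)=n_{w^{-1}k}(e,e,w^{-1}\alpha)$. The class of $(\alpha,w)$ is $\zeta_w[w^{-1}\alpha]$. So the class of this entry, multiplied by $(-1)^{\dim e}$, is $\sum_w\tau(w,e)$.
\end{proof}

\begin{proof}[Proof of Theorem B (cellular case)]
Each cell of $X_H$ is uniquely of the form $ue$ with $u\in W$ and $e\in E$. By Theorem~\ref{cells} for the trivial group, and then \eqref{conj},
\[\zeta_gR(g^{-1}f_H)=\sum_{e\in E}\sum_{u\in W}\tau(g,ue)=\sum_{e\in E}\sum_{u\in W}\tau(u^{-1}gu,e).\]
As $u$ runs over $W$, each conjugate of $g$ occurs $|C_W(g)|$ times. By Lemma~\ref{diagonal}, the right side is $|C_W(g)|\,\xi_g\tr_{/\Pi}(\tilde f_H)$. Adding the coefficients on both sides and using \eqref{forget} gives the formula for Lefschetz numbers. Finally,
\[\xi_1\tr_{/\Pi}(\tilde f_H)=\sum_{e\in E}\tau(1,e)=\zeta_1(a)=\sum a_\gamma\zeta_1[\gamma].\qedhere\]
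\end{proof}

\part{General maps}

Now let $f$ be any $G$-map of a compact $G$-ENR. We replace it by a cellular map of a larger space, as in the nonequivariant theory, and then interpret the coefficients $a_\gamma$ in terms of fixed points.

\section{Retracts of finite complexes}\label{sec:retracts}

\begin{lem}
The space $X$ is a $G$-retract of a finite $G$-CW complex $P$.
\end{lem}

\begin{proof}
Let $X$ be a retract of an invariant open set $U\subset V$. After multiplying $U$ and $V$ by a representation, we may assume that $G$ permutes an orthonormal basis of $V$. Let $P$ be the union of the closed cubes of a fine coordinate grid that meet $X$, so that $X\subset P\subset U$. An element preserving a flag of faces fixes their barycenters. Thus the barycentric subdivision of $P$ is a $G$-CW complex.
\end{proof}

Let $j\colon X\to P$ and $r\colon P\to X$ be the inclusion and retraction. By equivariant cellular approximation, there is a $G$-homotopy $h$ from a cellular map $f'$ to $jfr$. Write $h_x$ for its track at $x$, and define
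\[\kappa\colon\Lambda^{f'}P\to\Lambda^fX,\qquad\kappa(\gamma)=r(\gamma\,h_{\gamma(0)}).\]
Being equivariant, $j$, $r$ and $h$ respect all the isotropy subspaces, and so does $\kappa$. The same formula with $w^{-1}h$ defines $\kappa\colon\Lambda^{w^{-1}f'}P^H\to\Lambda^{w^{-1}f}X^H$, and hence a map of the sets \eqref{shadow}.

\begin{lem}\label{transport}
The map $\kappa$ carries each trace in Theorems A and B for $f'$ to the corresponding trace for $f$.
\end{lem}

\begin{proof}
Let $p$ be a neighborhood retraction onto $P$. Write \eqref{formula} for the stage of $h$ at time $t$, and append to $\lambda_v$ the remainder of the track $h_{p(v)}$. As $t$ varies, this is a homotopy showing that appending tracks takes $R_G(f')$ to $R_G(jfr)$. Next use $rp$ as the neighborhood retraction for $X$. The formulas \eqref{formula} for $jfr$ and $f$ then have the same sphere coordinate, and their paths correspond under $r$. So $\kappa_*R_G(f')=R_G(f)$. This argument applies equally to the isotropy subspaces and to the maps $w^{-1}f^H$, hence to all the relative traces and Lefschetz numbers.

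For the Hattori--Stallings traces, pull the universal covers of $X^H$ back to $P^H$ along $r$. The cellular chains of the pullbacks, relative to $P^{>H}$, form a finite free $\Pi$-complex, with one generator for each $W$-orbit of cells of $P_H$. The lifts of $j$ and $r$ exhibit the relative singular chains of the covers of $X^H$ as a homotopy retract of this complex. So $\tr_{/\Pi}(\tilde f_H)$ is the trace of $j\tilde f_Hr$. Lifting $h$ gives a homotopy between this map and a cellular lift of $f'$. The diagonal entries of that lift are the images under $\kappa$ of the diagonal entries of $\tilde f'_H$. The claim for $\tr_{/W}$ follows from \eqref{forget}.
\end{proof}

\begin{proof}[Proof of Theorems A and B (general case)]
The theorems hold for $f'$ by Part 1. The map $\kappa$ commutes with transfers, with the inclusions of subspaces, and with $\zeta_g$, $\xi_g$ and $\Theta$. Apply it to each identity and use Lemma~\ref{transport}. The integers $a_\gamma$ for $f$ are the sums of the coefficients of $\kappa_*(a)$ over $W$-orbits.
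\end{proof}

\section{Fixed orbits}

Say that $f$ is {\bf taut at $H$} if it carries a neighborhood of $X^{>H}$ in $X^H$ into $X^{>H}$. This is automatic for free actions. In general it can be arranged by a $G$-homotopy. Indeed, $X^{>(H)}\subset X$ is a $G$-cofibration \cite[II]{Ulrich}, so we may precompose $f$ with a deformation of the identity that takes a neighborhood of $X^{>(H)}$ into $X^{>(H)}$.

\begin{prop}\label{orbits}
If $f$ is taut at $H$, every $\gamma$ with $a_\gamma\neq0$ can be chosen to be the constant path at a fixed point $x\in X_H$. Then $i_\gamma$ and $i'_\gamma$ are the inclusions of the orbits $Gx$ and $Wx$ as constant paths.
\end{prop}

\begin{proof}
The fixed points of $f^H$ form two disjoint compact sets, one in $X^{>H}$ and one in $X_H$. Near the first, $f^H$ takes values in $X^{>H}$. By commutativity of the index \cite{Dold}, this set contributes equally to the two terms of \eqref{relative}. So the coefficient in $R(f_H)$ of a component $c$ is the index of the set of fixed points in $X_H$ whose constant paths lie in $c$. For the component of $\gamma$, Theorem A shows that this coefficient is $a_\gamma$ times the order of the stabilizer of $c$ in $W$. If $a_\gamma\neq0$, the set is therefore nonempty.
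\end{proof}

\begin{eg}\label{circle}
Let $G=\Z/2$ act on the unit circle by complex conjugation, let $f(z)=z^4$, and let $H$ be trivial. The fixed points are the cube roots of unity $1,\omega,\bar\omega$. They lie in distinct components of $\Lambda^fX$, and each has index $-1$. On $X^G=\{\pm1\}$ the map is constant at $1$. Therefore
\[R(f_H)=-2[1]-[\omega]-[\bar\omega],\qquad
R_G(f)=t^G_G[1]-t^G_H[1]-t^G_H[\omega].\]
The quotient $X/G$ is an interval, so its twisted loop space is connected. But a single orbit meets at most two components of $\Lambda^fX$, while $R(f_H)$ has three nonzero coefficients. This is why Theorem A is indexed by orbits of components, and not by components for the orbit space.
\end{eg}

\end{document}
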